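\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\vspace*{20mm}
\begin{center}

{\Large Truncation of the momentum matrix closes\\[2mm]
the box into a ring}\vfill

{\bf Abstract}\end{center}

\begin{quote} We determine the asymptotic behavior of the powers and of
the spectrum of the momentum matrix of a particle in a box, truncated to
order $N$. Its cube tends to the mean of the two unequal products
$P\,P^2$ and $P^2\,P$, with an alternating error of order $\log N/N$.
All higher powers diverge, at rates which are found with their exact
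coefficients. The eigenvalues obey an explicit quantization rule. The
lowest ones tend to those of a particle on a ring, with periodic
boundary conditions for odd $N$ and antiperiodic ones for even $N$.
Higher ones are displaced by as much as $(\log N)^2/4\pi^2$.
\end{quote}\vfill\newpage

A numerical calculation in quantum mechanics often begins by cutting an
infinite matrix down to its first $N$ rows and columns. If the matrix
stands for a symmetric operator with many self-adjoint extensions, it is
not clear what the finite matrix approximates. Alon, Moiseyev and
Peres~[1] examined the momentum matrix $P$ of a particle in a box, for
which $P\,P^2\neq P^2\,P$ (see also~[2]). They argued that the cube of
the truncated matrix converges, and that its fourth power does not. They
also observed numerically that the cube approaches the mean of the two
products, and that the eigenvalues lie near integers whose parity differs
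from that of $N$. Here we prove the first observation, extend the
analysis to every power, and obtain an eigenvalue formula which shows how
far the second observation holds.

The later results known to us leave these questions open. Fischer,
Burgarth and Lonigro~[3] identified the limit of the truncations of an
operator bounded from below as a Friedrichs extension, but $P$ has no
lower bound. Even and odd truncations select different extensions of the
higher-order squeezing operators~[4]; those are direct sums of
tridiagonal matrices, whereas $P$ is not banded. For the truncated $P$
itself, Cunden, Ligab\`o and Susca~[5] found the semiclassical limit of
the Weyl symbol, which does not locate individual eigenvalues. The
nearest analogue of our quantization rule is that of Deift, Its and
Krasovsky~[6] for Toeplitz matrices with a two-valued symbol, a problem
going back to Slepian~[7]. It too contains a logarithm and the phase of a
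gamma function, but it does not apply to $P$, which is not a Toeplitz
matrix.

In the basis $u_m=(2/\pi)^{1/2}\sin mx$ of $L^2(0,\pi)$, the operator
$p=-id/dx$ has the matrix
\beq P_{mn}=-\,\frac{4i}{\pi}\,\frac{mn}{m^2-n^2}\quad(m+n\ {\rm odd}),
\qquad P_{mn}=0\quad(m+n\ {\rm even}). \eeq
Let $Q$ be the block $1\le m,n\le N$. We write $L=N+\half$ and
$\ell=\log N$, and $\gamma$ is Euler's constant. All estimates refer to
$N\to\infty$.

The element $(Q^j)_{mn}$ vanishes unless $j+m+n$ is even. For fixed $j$,
$m$ and $n$ with an even sum, we shall prove that
\begin{align}
(Q^3)_{mn}&=\frac{m^2+n^2}{2}\,P_{mn}-(-1)^{N+n}\,\frac{8imn}{\pi^3}\,
 \frac{\log 4N+\gamma}{N}+O(N^{-5/4}\ell^3), \label{cube}\\
(Q^j)_{mn}&\sim\frac{8mn}{\pi^2}\,\frac{N^{j-3}}{(j-1)(j-3)},
 \qquad j=4,6,\ldots, \label{even}\\
(Q^j)_{mn}&\sim(-1)^{N+n}\,\frac{4\,i^j\,mn}{\pi^2\,(j-2)!}\,
 \Bigl(\frac{2\ell}{\pi}\Bigr)^{j-2}N^{j-4},\qquad j=5,7,\ldots
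 \label{odd}
\end{align}

Next, label the eigenvalues of $Q$ in increasing order as $\lambda_k$,
with $k=1-N$, $3-N,\ldots,N-1$. Since $Q^T=-Q$, we have
$\lambda_{-k}=-\lambda_k$. Define
\beq \delta(\lambda)=\frac2\pi\Bigl[\beta\log4L-\arg\Gamma(\half+i\beta)
 -\int_0^{2\beta}\!\pi y\coth\pi y\,dy\Bigr],\quad
 \beta=\frac1{2\pi}\log\frac{L+\lambda}{L-\lambda}, \label{delta}\eeq
where the argument is continuous and vanishes at $\beta=0$. The
quantization rule is
\beq \lambda_k+\delta(\lambda_k)=k+
 O\biggl(\frac{|k|\,\ell^2}{N\sqrt{N-|k|}}\biggr),\qquad
 \mbox{uniformly for }|k|\le N-\ell^5. \label{rule}\eeq
For fixed $k$, expansion in $\beta$ reduces it to
\beq \lambda_k=k\,\Bigl[1+\frac{2\,(\log16L+\gamma-2)}{\pi^2L}\Bigr]^{-1}
 +O(N^{-3/2}\ell^2). \label{low}\eeq
We shall deduce that $Q$ converges to the periodic self-adjoint extension
of $p$ along odd $N$, and to the antiperiodic one along even $N$.
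Finally, we shall show that
\beq \max_k|\lambda_k-k|=\frac{\ell^2}{4\pi^2}+O(\ell\log\ell),\qquad
 N-\|Q\|\sim\frac{\ell}{2\pi}, \label{drift}\eeq
where the maximum is taken over the entire spectrum. Table~1 sets the
closed expressions (\ref{cube}) and (\ref{low}) beside some numbers
published in~[1]. The proofs make no use of these numbers.

\begin{center}
Table 1. \ Equations (\ref{cube}) and (\ref{low}), without their error
terms.\\[2mm]
\begin{tabular}{crcc}\hline\hline
 & $N$ & formula & ref.~[1] \\ \hline
$-i(Q^3)_{12}$ & 99 & 2.156 & 2.156 \\
$-i(Q^3)_{12}$ & 100 & 2.088 & 2.088 \\
$\lambda_1^2$ & 1000 & 0.996663 & 0.996663 \\
$\lambda_2^2$ & 999 & 3.986641 & 3.986641 \\
$\lambda_3^2$ & 1000 & 8.969969 & 8.969969 \\ \hline\hline
\end{tabular}\end{center}

We begin with an elementary bound. For $c\in\mathbb C^N$, Parseval's
identity for $p\sum c_nu_n$ gives
\beq \|Qc\|^2=\sum_{n=1}^Nn^2|c_n|^2-\|Wc\|^2, \label{pars}\eeq
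where $W$ is the block $P_{rn}$ with $r>N\ge n$. Let $\cal E$ be the
subspace where $c_n=0$ unless $N-n$ is odd. As $Q$ interchanges $\cal E$
and its orthogonal complement, the $\lambda_k^2$ with $k>0$ are the
eigenvalues of the form (\ref{pars}) on $\cal E$. The minimax principle
therefore yields $|\lambda_k|\le|k|$.

To go further, we turn the matrix equations into a problem about analytic
functions. The general idea belongs to the theory of integrable
kernels~[8], in Borodin's discrete version~[9]. Let
\beq \Sigma(z)=\frac{i}{\sin\pi z}
 \begin{pmatrix}\cos\pi z&-1\\ 1&-\cos\pi z\end{pmatrix},\qquad
 M(z)=\lambda+z\,\Sigma(z). \eeq
The matrix $M$ is even in $z$ and regular at $0$. We have $\Sigma^2=1$
and $\det M=\lambda^2-z^2$, and the row vectors
$w_\pm=(1,-e^{\pm i\pi z})$ satisfy $w_\pm\Sigma=\pm w_\pm$. In terms of
Pauli matrices, and of the sign $s$ of $\im z$,
\beq \Sigma(z\pm1)=\sigma_3\Sigma(z)\sigma_3,\qquad
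 \overline{\Sigma(\bar z)}=\sigma_1\Sigma(z)\sigma_1=-\Sigma(z),
 \label{symm}\eeq
and $\Sigma=s\sigma_3+O(e^{-\pi|\im z|})$ for $|\im z|\ge1$. Put
$v_n=(1,(-1)^n)^T$. Near an integer $m$,
\beq \Sigma(z)=\frac{i\,v_m\,v_{m+1}^T}{\pi\,(z-m)}+O(z-m).
 \label{pole}\eeq
The product $v_{m+1}^Tv_n$ equals 2 if $m+n$ is odd, and 0 otherwise.
Hence, for $1\le m\le N$, the function $M\Phi_c$ defined below has at
most a simple pole at $m$, and
\beq \Phi_c(z)=\sum_{n=1}^N\frac{n\,c_n\,v_n}{z^2-n^2},\qquad
 \operatorname*{Res}_{z=m}M\Phi_c=\half\,[(\lambda-Q)c]_m\,v_m.
 \label{res}\eeq

Let $\cal S$ be the square $|\re z|<L$, $|\im z|<L$. We call an even
meromorphic vector function $\Phi$ {\em admissible\/} if it is regular
off $\cal S$, infinity included, while $\Psi=M\Phi$ is regular in
$\cal S$. For $-L<\lambda<L$, the eigenvectors of $Q$ correspond exactly
to the nonzero admissible functions which vanish at infinity and satisfy
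\beq e^{i\pi\lambda}\,\Psi_1(\lambda)=\Psi_2(\lambda). \label{cond}\eeq
Indeed, $w_-\Psi=(\lambda-z)\,w_-\Phi$. If $c$ is an eigenvector,
$\Phi_c$ is admissible and $w_-\Phi_c$ is entire, which gives
(\ref{cond}). Conversely, (\ref{cond}) makes $w_-\Phi$ regular in
$\cal S$, and by evenness $w_+\Phi$ as well. Their difference is
$2i\,\Phi_2\sin\pi z$. Thus $\Phi$ has only simple poles, at integers $n$
with $1\le|n|\le N$, with residues proportional to $v_n$. By Liouville's
theorem $\Phi=\Phi_c$ for some $c$, and $Qc=\lambda c$ by (\ref{res}).

We shall construct admissible functions in two cases, the first for the
eigenvalues and the second for the powers:
\[ \begin{array}{lll}
{\rm(i)} & |\lambda-(L-d)|\le d/4,\quad \ell^5\le d\le L, &
 \alpha=i\beta;\\[1mm]
{\rm(ii)} & |\lambda|=3L,\quad d=L, &
 \alpha=i\theta-\half,\quad\theta=\pi^{-1}\artanh(L/\lambda).
\end{array} \]
In case (i) $|\re\alpha|<0.1$, and in case (ii) $0.1<|\theta|<0.12$. In
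both, $|\alpha|\le\ell$, $|L^2-\lambda^2|\ge Ld/2$, and
\beq L\pm\lambda=\kappa\,e^{\mp i\pi\alpha},\qquad
 \kappa=L/\cos\pi\alpha. \label{kappa}\eeq
Set $\chi=(-1)^N$, $\zeta=z-L$, $\omega=(z^2-L^2)/2L$, and
\beq \rho=d^{1/4}\ell\ \ge\ \ell^{9/4},\qquad
 \epsilon=\rho^2/d=\ell^4/\rho^2=\ell^2/\sqrt d\ \le\ \ell^{-1/2}. \eeq
The estimates below are uniform in $\lambda$ and $d$. As in the method of
Deift and Zhou~[10], we use one approximation in the disks
$|z\mp L|<\rho$ and another one elsewhere, and then correct for their
mismatch.

Near $z=L$ we replace $M$ by $M_0=\lambda+L\Sigma$, for which there is an
exact solution. With $a=\half-\alpha$, define
\begin{align}
F_\alpha(\zeta)&=\int_0^1t^{\zeta-1/2}\,(1-t)^{a-1}\,(1+t)^{-a}\,dt
 \nonumber\\
&=2^{-a}\,\Gamma(a)\,\frac{\Gamma(\zeta+\half)}{\Gamma(\zeta+\half+a)}\,
 \sum_{r=0}^\infty\frac{2^{-r}\,(a)_r^2}{r!\,(\zeta+\half+a)_r}\,,
 \label{F}
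\end{align}
where $(a)_r=a(a+1)\cdots(a+r-1)$. The series, obtained by expanding in
powers of $1-t$, continues $F_\alpha$ to all the values of $\pm\alpha$
that we need, and to all $\zeta$, with simple poles at
$-\frac12,-\frac32,\ldots$ only. When $|\re\alpha|$ and $|\re\zeta|$ are
less than $\half$, the integral of the same integrand along either side
of the whole real axis vanishes. Splitting it at $0$ and $\pm1$, and
replacing $t$ by $1/t$ in the infinite parts, we get
\beq F_\alpha(\zeta)\mp ie^{\pm i\pi\zeta}F_{-\alpha}(\zeta)=
 \mp ie^{\pm i\pi\alpha}\,\bigl[F_\alpha(-\zeta)\pm
 ie^{\pm i\pi\zeta}F_{-\alpha}(-\zeta)\bigr], \label{conn}\eeq
which persists under analytic continuation. Let $Y(\zeta)$ be the matrix
with columns
\beq \phi(\zeta)=\binom{F_\alpha(\zeta)}{\chi F_{-\alpha}(\zeta)}
 \quad{\rm and}\quad\frac{\sigma_3}{2\rho}\,\bigl[(\zeta+\half)\,
 \phi(\zeta+1)+(\zeta-\half)\,\phi(\zeta-1)\bigr]. \eeq
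It is regular for $\re\zeta>-\half$. Equation (\ref{conn}) says that
$w_\pm\phi(\zeta)=\mp ie^{\pm i\pi\alpha}w_\pm\sigma_3\phi(-\zeta)$. By
(\ref{kappa}), this is the same as
$M_0\phi(\zeta)=-i\kappa\sigma_3\phi(-\zeta)$, and (\ref{symm}) then
gives
\beq M_0\,Y(\zeta)=-i\kappa\,\sigma_3\,Y(-\zeta)\,\sigma_3.
 \label{refl}\eeq
In particular $M_0Y$ is regular for $\re\zeta<\half$.

We need the form of $Y$ at large $\zeta$. If $\re\zeta\ge-1$ and
$|\zeta|\ge\rho-1$, the ratio of successive terms in (\ref{F}) has
modulus at most $[\half+o(1)]\,[r+O(\ell^2)]/\max(r,|\zeta|)<\frac23$.
The sum is therefore $1+a^2/2\zeta+O(\ell^4/|\zeta|^2)$. By Stirling's
formula, the ratio of gamma functions is
$\zeta^{-a}[1-a^2/2\zeta+O(\ell^4/|\zeta|^2)]$. The terms in $1/\zeta$
cancel. So, for $\re\zeta\ge0$ and $|\zeta|\ge\rho$, each element of $Y$
equals that of $\Lambda(\zeta)\,T(\zeta)$ with a relative error
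$O(\ell^4/|\zeta|^2)$, where
\beq \Lambda(\zeta)=\diag\bigl(A_+\zeta^{\alpha-1/2},\,
 \chi A_-\zeta^{-\alpha-1/2}\bigr),\qquad
 T(\zeta)=\begin{pmatrix}1&\zeta/\rho\\ 1&-\zeta/\rho\end{pmatrix}, \eeq
$A_\pm=2^{\pm\alpha-1/2}\,\Gamma(\half\mp\alpha)$, and the powers have
their principal values. From (\ref{kappa}),
\beq -i\kappa\,\sigma_3\,\Lambda(-\zeta)=
 (\lambda+sL\sigma_3)\,\Lambda(\zeta). \label{Lam}\eeq
Hence $M_0Y$ equals $(\lambda+sL\sigma_3)\Lambda T$, to the same
accuracy, for $\re\zeta\le0$. By (\ref{refl}), $\det Y$ is even. It is
thus entire and bounded, and equals its limit
$-2\chi A_+A_-/\rho=-\chi\pi\kappa/\rho L$.

We also need a bound on the segment $\re\zeta=0$, $|\zeta|\le\rho$.
Integration by parts gives
\beq (\zeta-\half)\,F_\alpha(\zeta-1)=(\zeta+\half)\,F_\alpha(\zeta+1)
 -2\alpha\,F_\alpha(\zeta). \eeq
For $\re\zeta\ge0$, the integral in (\ref{F}) shows that
$F_{\pm\alpha}=O(1)$ in case (i), and the series shows that
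$F_{\pm\alpha}=O[(1+|\zeta|)^{\pm\re\alpha-1/2}]$ in case (ii). On the
segment, the product of any element of the first row of $Y(\pm\zeta)$
with any element of the second row is therefore bounded. Equation
(\ref{refl}) and the value of $\det Y$ give $Y^{-1}M_0Y=O(\rho L)$,
whence $Y^{-1}\Sigma Y=O(\rho)$. Since $M=M_0+\zeta\Sigma$,
\beq (M_0Y)^{-1}MY=1+\zeta\,\frac{\lambda\,Y^{-1}\Sigma Y-L}
 {\lambda^2-L^2}=1+O(\epsilon). \label{seg}\eeq

Away from the disks we replace $\Sigma$ by $s\sigma_3$. We want an even
diagonal matrix $V(z)$, regular and invertible at all finite points
exterior to $\cal S$, such that $D=(\lambda+sz\sigma_3)V$ is regular and
invertible in $\cal S$, and
\beq V=\Lambda(\zeta)\,[1+O(\epsilon)]\qquad{\rm for}\quad
 |\zeta|=\rho. \label{match}\eeq
In case (i), cut the plane along the real half-lines $|z|\ge L$, and take
\beq D=-i\kappa\,\sigma_3\,\Lambda(-\omega)\,e^{\eta\sigma_3},\qquad
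 \eta(z)=\frac{\lambda}{\pi i}\int_L^\infty
 \log\frac{t^2-z^2}{t^2-L^2}\;\frac{dt}{t^2-\lambda^2}\,. \label{Di}\eeq
Integrating by parts, we see that $(-\omega)^\alpha e^\eta$ is a constant
multiple of
\beq \exp\biggl[\frac1{\pi i}\int_L^\infty
 \log\frac{t+\lambda}{t-\lambda}\;\frac{t\,dt}{t^2-z^2}\biggr]. \eeq
This function tends to 1 at infinity, and its values above and below the
cut $z>L$ are in the ratio $(z+\lambda)/(z-\lambda)$. As
$(-\omega)^{-1/2}$ changes sign there, $V$ has no discontinuity, and both
of its diagonal elements have a simple zero at $\omega=\infty$. The
substitution $y=(t^2-L^2)/2L$ bounds $|\eta|$ by a constant times
$\int_0^\infty|\log(1-\omega/y)|\,dy/(y+d)$. This is $O(\ell^2)$ on the
boundary of $\cal S$, and $O(\rho\ell/d)=O(\epsilon)$ for $|\zeta|=\rho$.
On that circle $\omega=\zeta\,[1+O(\rho/L)]$, so (\ref{match}) follows
from (\ref{Lam}).

In case (ii), take $V=\diag(A_+h/h_0\omega,\ \chi A_-h_0/h)$, where
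\beq h(z)=\exp\biggl[\frac{2i}{\pi}\int_0^L\artanh\frac t\lambda\;
 \Bigl(\frac{t}{t^2-z^2}-\frac1t\Bigr)\,dt\biggr]. \label{h}\eeq
The values of $h$ above and below $0<z<L$ are in the ratio
$(\lambda-z)/(\lambda+z)$, and $h(0)=1$. Thus $D$ is regular in $\cal S$.
Near $z=L$, integration by parts gives
\beq \log h=i\theta\log\frac{2\omega}{L}-\frac i\pi\int_0^L
 \log\frac{z^2-t^2}{t^2}\;\frac{\lambda\,dt}{\lambda^2-t^2}\,. \eeq
For $|\zeta|=\rho$ the last integral differs by $O(\rho\ell/L)$ from its
value at $z=L$, which is found by setting $t=\lambda\tanh\pi y$. We get
$h=h_0\,\omega^{i\theta}[1+O(\epsilon)]$, and hence (\ref{match}), with
\beq \log h_0=-i\theta\log2L+2i\int_0^\theta\pi y\tanh\pi y\,dy.
 \label{h0}\eeq

The two approximations can now be joined. An even function of $z$ is a
function of $\omega$, and we introduce an unknown vector $R(\omega)$ by
\beq \begin{array}{lll}
 & \mbox{outside $\cal S$} & \mbox{inside $\cal S$}\\[1mm]
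\mbox{outside the disks:}\quad & \Phi=V\,T(\omega)\,R,\qquad &
 \Psi=D\,T(\omega)\,R,\\
\mbox{for $|\zeta|<\rho$:} & \Phi=YR, & \Psi=M_0YR.
\end{array} \label{R}\eeq
Let $\cal C$ be the image, in the $\omega$ plane, of the boundaries of
the square and of the disks. The regularity of $\Phi$ and $\Psi$, and the
relation $\Psi=M\Phi$, require that $R$ be regular off $\cal C$, with
boundary values related by $R_+=JR_-$, where $J$ is a known matrix. On
the circle and on the segment, $J=1+O(\epsilon)$, by (\ref{match}) and
(\ref{seg}). On the rest of $\cal C$ we have
$\Sigma-s\sigma_3=O(e^{-\pi\rho})$, while $V$, $D$, $T$ and their
inverses are at most $e^{O(\ell^2)}$. There, $J=1+O(N^{-10})$.

The density $\mu=R_+-R_-$ satisfies
\beq R(\omega)=R(\infty)+\frac1{2\pi i}\int_{\cal C}
 \frac{\mu(\omega')\,d\omega'}{\omega'-\omega}\,,\qquad
 \mu=(J-1)\,R_-. \label{ie}\eeq
We use David's theorem~[11]: if the length of a curve within every disk
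is at most a constant times the radius, the boundary values of the Cauchy
integral are bounded operators on $L^2$ of the curve, with a bound
depending only on that constant. The contour $\cal C$ consists of a
dilated fixed curve and a nearly circular one, so the bound is uniform.
For large $N$, Eq.~(\ref{ie}) thus has a unique solution with
$R(\infty)=(1,0)^T$. It is given by a Neumann series, and depends
analytically on $\lambda$. Conversely, the pieces in (\ref{R}) then have
matching $L^2$ boundary values, and join analytically by Morera's
theorem.

The $L^2$ norm of $\mu$ is $O(\epsilon\rho^{1/2})$, and it is $O(N^{-9})$
away from the circle and the segment. Hence
$\int(\rho+|\omega'|)\,|\mu|\,|d\omega'|=O(\epsilon\rho^2)$. Writing
$\omega/(\omega'-\omega)=-1+\omega'/(\omega'-\omega)$, we obtain
\beq T(\omega)\,R(\omega)=\binom{1+c_0}{1-c_0}+
 O\Bigl(\frac{\epsilon\rho}{{\rm dist}(\omega,{\cal C})}\Bigr),
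 \label{TR}\eeq
where $c_0=O(\epsilon)$ does not depend on $\omega$. In particular $\Phi$
is bounded at infinity, and is admissible. In case (i) it vanishes at
infinity, and is the only such admissible function, up to a factor: if
$\Phi(\infty)=0$, then $TR$ is bounded, so that $R(\infty)$ is a multiple
of $(1,0)^T$.

Let us apply this construction to the powers of $Q$, using case (ii). By
(\ref{symm}), $\sigma_1$ times the function obtained for $-\lambda$ is
also admissible for $\lambda$. Take it as the first column of a matrix
$X$, with $\Phi$ as the second column, and put $Z=MX$. Equation
(\ref{h0}) gives $A_+/A_-h_0^2=\half\,iE(\theta)$, where
\beq E(\theta)=\theta\,(4L)^{2i\theta}\,
 \frac{\Gamma(1-i\theta)}{\Gamma(1+i\theta)}\,
 \exp\Bigl(-4i\int_0^\theta\pi y\tanh\pi y\,dy\Bigr). \eeq
Note that $E=O(L^{0.24})=O(\rho)$. After each column is divided by a
constant, (\ref{TR}) shows that, for $|z|\le L/2$,
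\beq Z=\Delta\,\biggl[1+\frac{i\chi}{2\omega}
 \begin{pmatrix}0&E(\theta)\\ E(-\theta)&0\end{pmatrix}
 +O\Bigl(\frac{\epsilon\rho}{L}\Bigr)\biggr],\qquad
 \Delta=\Bigl(1+\frac{sz\sigma_3}{\lambda}\Bigr)\,h^{\sigma_3}.
 \label{Z}\eeq
Now $\det X=\det Z/(\lambda^2-z^2)$ is regular everywhere, because
$\pm\lambda$ lie outside $\cal S$. It is therefore a constant, which is
nonzero by (\ref{Z}).

Let $c$ be the $n$th column of $(\lambda-Q)^{-1}$. The function
$X^{-1}\Phi_c=Z^{-1}M\Phi_c$ vanishes at infinity, and by (\ref{res}) its
only poles are at $\pm n$. It must be $n\,Z(n)^{-1}v_n/(z^2-n^2)$. If we
define $K$ by $Z(z)Z(n)^{-1}=1+(z^2-n^2)K(z)$, this means that
\beq \Phi_c=n\,\frac{\lambda-z\Sigma}{\lambda^2-z^2}\,
 \Bigl[\frac1{z^2-n^2}+K(z)\Bigr]\,v_n. \eeq
Taking the residue at $z=m$ with the help of (\ref{pole}), we find the
exact identity
\beq (\lambda^2-m^2)\,[(\lambda-Q)^{-1}]_{mn}=\lambda\,\delta_{mn}+P_{mn}
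 -\frac{2i}{\pi}\,mn\;v_{m+1}^T\,K(m)\,v_n. \label{resolv}\eeq

By (\ref{Z}), $Z$ and $Z^{-1}$ are bounded analytic functions of
$z^2/L^2$ for $|z|\le L/2$. For fixed $m$ and $n$, the matrix $K(m)$ thus
differs by $O(L^{-4})$ from $[dZ/d(z^2)]\,Z^{-1}$ at $z=0$. To
differentiate $\Delta$, expand the inverse hyperbolic tangent in
(\ref{h}), and use
\beq \int_0^L\frac{t^{2r+2}\,dt}{t^2-z^2}=\frac{i\pi s}{2}\,z^{2r+1}+
 \sum_{q=0}^\infty\frac{L^{2r+1-2q}\,z^{2q}}{2r+1-2q}\,. \eeq
The odd powers of $z$ contribute $-s\artanh(z/\lambda)$ to $\log h$, and
combine with the first factor of $\Delta$ to give
$(1-z^2/\lambda^2)^{1/2}$. With $\xi=L/\lambda$, and Cauchy's estimate
for the remainder in (\ref{Z}), the outcome is
\beq K(m)=-\frac1{2\lambda^2}+\frac{2i\sigma_3}{\pi L^2}
 \sum_{r=0}^\infty\frac{\xi^{2r+1}}{4r^2-1}-\frac{i\chi}{L^3}
 \begin{pmatrix}0&E(\theta)\\ E(-\theta)&0\end{pmatrix}
 +O\Bigl(\frac{\epsilon\rho}{L^3}\Bigr). \eeq

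Here $\epsilon\rho=L^{-1/4}\ell^3$. Since $\|Q\|<N$, we may expand the
resolvent in (\ref{resolv}), and extract the coefficient of
$\lambda^{1-j}$ by integrating over $|\lambda|=3L$. Write
$E(\theta)=\sum E_r\,\xi^r$. For $j\ge2$ and even $j+m+n$, we get
\beq \begin{split} (Q^j)_{mn}-m^2\,(Q^{j-2})_{mn}={}&mn\,L^{j-3}\,
 \Bigl[U_j-(-1)^{N+n}\,\frac{4E_{j-1}}{\pi L}\Bigr]\\
 &+O(L^{j-17/4}\ell^3), \end{split} \eeq
where $U_j=8/\pi^2(j-1)(j-3)$ for even $j$, $U_3=2i/\pi$, and $U_j=0$ for
odd $j\ge5$. As $E_2=2i(\log4L+\gamma)/\pi^2$ and
$2imn/\pi=\half(n^2-m^2)P_{mn}$, the case $j=3$ is Eq.~(\ref{cube}). In
general, $E_{j-1}$ is a polynomial in $\log L$ whose leading term is
$(2i\log L)^{j-2}/\pi^{j-1}(j-2)!$. By induction, $(Q^{j-2})_{mn}$ is
$O(1)$ for $j=4$ and $O(L^{j-5})$ for $j\ge5$. This proves (\ref{even})
and (\ref{odd}).

We turn to the eigenvalues, and to case (i). At $z=\lambda$ we have
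$-\omega=L/2\cosh^2\pi\beta$, and the distance from $\cal C$ is at least
$d/8$. The substitution $t=\lambda\coth\pi y$ in (\ref{Di}) gives
\beq \eta(\lambda)=i\int_0^{2\beta}\log\frac{\sinh\pi y}{\sinh\pi\beta}
 \,dy=2i\beta\log(2\cosh\pi\beta)-i\int_0^{2\beta}\pi y\coth\pi y\,dy.
\eeq
The ratio of the diagonal elements of $D(\lambda)$ is therefore
$-\chi e^{i\pi\delta(\lambda)}$, where (\ref{delta}) is continued
analytically. By (\ref{TR}),
\beq e^{i\pi\lambda}\,\Psi_1(\lambda)/\Psi_2(\lambda)=
 -\chi\,e^{i\pi\Theta},\qquad
 \Theta=\lambda+\delta(\lambda)+\delta_1(\lambda), \eeq
with an analytic remainder $\delta_1=O(\epsilon)$.

Because $\Phi$ is unique up to a factor, $\delta_1$ does not depend on
the choice of $d$. For the same reason, the symmetries (\ref{symm}) show
that changing the sign of $\lambda$ interchanges $\Psi_1$ and $\Psi_2$,
and that $|\Psi_1(\lambda)|=|\Psi_2(\lambda)|$ for real $\lambda$. Thus
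$\Theta$ is a real odd function on $|\lambda|\le L-\ell^5$. In each disk
(i) we have $\delta+\delta_1=O(\ell^2)$, so that
$\Theta'=1+O(\ell^2/d)>0$ at its center. By (\ref{cond}), the eigenvalues
in this interval are simple, and are precisely the points where $\Theta$
is an integer of the parity of $N+1$. Counting outward from the center of
the symmetric spectrum, we get $\Theta(\lambda_k)=k$. This covers all
$|k|\le N-\ell^5$, since $|\lambda_k|\le|k|$. We have
$\delta_1=O(\ell^2/\sqrt{L-|\lambda|})$ throughout, and for
$|\lambda|\le L/4$ the Schwarz lemma supplies a further factor
$|\lambda|/L$. The rule (\ref{rule}) is proved.

The limit of $Q$ follows easily. Keep the parity of $N$ fixed, and let
$\psi_k\in L^2(0,\pi)$ be the normalized eigenfunctions. For $m\le N$
they satisfy $\av{pu_m,\psi_k}=\lambda_k\av{u_m,\psi_k}$. Along any
subsequence where each $\psi_k$ converges weakly, the limit solves
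$-i\psi'=k\psi$. It is thus $a_ke_k$, with $e_k=e^{ikx}/\sqrt\pi$ and
$|a_k|\le1$. By (\ref{pars}),
$\sum_k\lambda_k^2\,|\av{\psi_k,u_m}|^2\le m^2$. The tails of
$\sum_k|\av{\psi_k,u_m}|^2=1$ are therefore uniformly small, and
\beq \sum_k|a_k|^2\,|\av{e_k,u_m}|^2=1\qquad\mbox{for every $m$}. \eeq
The $e_k$ of one parity form an orthonormal basis, so all $|a_k|=1$.
Hence $\psi_k\to e_k$ in norm, up to a phase. It follows that $f(Q)$,
extended by zero to the $u_n$ with $n>N$, converges in operator norm to
$\sum_kf(k)\,|e_k\rangle\langle e_k|$, for every continuous $f$ vanishing
at infinity. The $e_k$ are periodic on $[0,\pi]$ if $N$ is odd, and
antiperiodic if $N$ is even, as announced.

This convergence is far from uniform along the spectrum. For
$0<k\le N-\ell^5$, with $\beta$ evaluated at $\lambda_k$,
Eq.~(\ref{rule}) and Stirling's formula give
\beq k-\lambda_k=\frac{2\beta}{\pi}\,
 \bigl[\ell-2\pi\beta-\log(1+\beta)+O(1)\bigr]. \eeq
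In this range, $\lambda_k-k$ tends to zero {\em if and only if\/}
$k=o(N/\log N)$. The largest displacement is
$\ell^2/4\pi^2+O(\ell\log\ell)$, and it is reached, to this accuracy,
at $N-k\simeq\sqrt N$.

To establish the first part of (\ref{drift}), we must still bound the
displacement for $k>N-\ell^5$. For $c\in\cal E$, put $q=N-n$ and
$b_q=nc_n/N$. Then $Wc=-iN(Hb+H'b)$, where
\beq H_{rq}=\frac{2}{\pi\,(r-N+q)}\,,\qquad
 H'_{rq}=\frac{2}{\pi\,(r+N-q)}\,,\qquad r=N+2,\,N+4,\ldots \eeq
We use the familiar fact that such Cauchy matrices nearly have low rank
(see~[12]). Let $n_0=\lceil20\,\ell\log\ell\rceil$, and restrict $c$ to
$n\ge k-2n_0$. On each block $2^\nu\le q<2^{\nu+1}$, require $b$ to be
orthogonal to all polynomials in $q$ of degree at most $2\ell$. There are
fewer than $n_0$ conditions, so the remaining space has dimension at
least $(N+1-k)/2$. The Taylor series of $H_{rq}$ and $H'_{rq}$ about the
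middle of a block are geometric, with ratio at most $\frac13$. Only their
remainders, which are $O[N^{-2}/(r-N)]$, contribute to $Wc$. Thus
$\|Wc\|\le\|c\|$, and (\ref{pars}) gives $\lambda_k^2\ge(k-2n_0)^2-1$.
The displacement is $O(\ell\log\ell)$, as required.

Only the norm remains. Set $G(t)=\sum b_qt^q$, and label the rows of $H$
by $q'=r-N-1$. Then
\beq (Hb)_{q'}=\frac1\pi\int_{-1}^1t^{q'}\,G(t)\,dt, \label{H}\eeq
and we use this formula for all $q,q'\ge0$. The diagonalization of this
Hilbert matrix is classical~[13], and can be recalled in a few lines. The
map $t=\tanh(y/2)$ sends the strip $|\im y|<\pi/2$ onto the unit disk. If
$g(\tau)$ is the unitary Fourier transform of $G\,(dt/dy)^{1/2}$, then
$\pi\|b\|^2=\int|g|^2\cosh\pi\tau\,d\tau$ and
$\pi\av{b,Hb}=\int|g|^2\,d\tau$. Thus
\beq H=1/\cosh\pi B,\qquad
 iB\,t^q=\half\,[q\,t^{q-1}-(q+1)\,t^{q+1}], \eeq
where $B$ represents $-id/dy$. Since $\|Bb\|\le\|(q+1)b\|$, and the
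square root is operator monotone, we have $|B|\le q+1$. Jensen's
inequality gives
\beq \av{b,Hb}/\|b\|^2\ \ge\ e^{-\pi(\bar q+1)},\qquad
 \bar q=\sum q\,|b_q|^2/\|b\|^2. \label{jensen}\eeq

Let $\|Q\|=N-y_0$. We already know that $0<y_0\le\ell^2$. For a unit
vector $c\in\cal E$ which attains the norm, (\ref{pars}) implies
\beq \sum(N^2-n^2)\,|c_n|^2+\|Wc\|^2\le2Ny_0. \eeq
Therefore $\|b\|^2=1+O(\ell^2/N)$ and $\sum q\,|b_q|^2\le y_0$. By the
Schwarz inequality, $\|H'b\|=O(N^{-1/2}\sum|b_q|)=O(N^{-1/2}\ell^2)$, and
so $\|Hb\|=O(N^{-1/2}\ell^2)$ too. Comparison with (\ref{jensen}) shows
that $y_0\ge\ell/2\pi-O(\log\ell)$.

For the opposite inequality, fix an integer $\nu\ge4$, and try
\beq G(t)=G_1(t)-G_1(-t),\qquad G_1(t)=N^{-1/4}\,(1-t^2)^\nu\,
 \Bigl(\frac{1-t}{1+t}\Bigr)^{i\ell/2\pi}. \eeq
On the upper semicircle $t=e^{ix}$, the modulus of $G_1$ is
$(2\sin x)^\nu$, and its phase has derivative $\nu+\ell/(2\pi\sin x)$. On
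the lower semicircle, the modulus is smaller by a factor $N^{-1/2}$.
Hence $\|b\|$ has a positive limit, and
\beq \bar q=\frac{\ell}{2\pi}\,\frac{\int_0^\pi\sin^{2\nu-1}x\,dx}
 {\int_0^\pi\sin^{2\nu}x\,dx}+O(1). \label{qbar}\eeq
For each of the two terms of $G$, move the path in (\ref{H}) to the
semicircle where that term is small. Bessel's inequality then gives
$\|Hb\|=O(N^{-1/2})$. The fourth derivative of $G$ is $O(\ell^4)$ in the
disk, so $b_q=O(\ell^4/q^4)$, and the terms with $q\ge N$ can be dropped
without affecting these estimates. Since $G(1)=0$ and
$H'_{rq}-H'_{r0}=O(q/r^2)$, we also have $\|H'b\|=O(N^{-3/2}\ell^4)$. For
the corresponding $c$,
\beq \|Qc\|^2=N^2\|b\|^2-O(N),\qquad
 \|c\|^2=\|b\|^2\,(1+2\bar q/N)+O(\ell^8/N^2). \eeq
Thus $y_0\le\bar q+O(1)$. The ratio of integrals in (\ref{qbar}) tends to
1 as $\nu\to\infty$, which completes the proof of (\ref{drift}).

Truncation thus selects a definite self-adjoint momentum, that of a
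particle on a ring, with a boundary condition fixed by the parity of $N$.
That limit does not govern the powers of $Q$ beyond the second. For
instance, if $N$ and $n$ are even and $m$ is odd, the cube of the
limiting operator has the matrix element $m^2P_{mn}$, and
Eq.~(\ref{cube}) differs from it by the finite amount $2imn/\pi$, left
behind by the cutoff. We do not claim that our error terms are optimal.
In particular, the outermost $O(\log^5N)$ eigenvalues, other than the
extreme pair, have been located only to within $O(\log N\log\log N)$.
\bigskip

\begin{enumerate}
\item Alon O E, Moiseyev N, and Peres A 1995 {\em J. Phys. A\/} {\bf 28}
1765 (arXiv:quant-ph/9412007)
\item Eisenberg E, Shnerb N, and Avigur R 1995 The quantization process
for the driven quantum well (arXiv:cond-mat/9512003)
\item Fischer F, Burgarth D, and Lonigro D 2024 Quantum particle in the
wrong box (arXiv:2412.15889)
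\item Ashhab S, Fischer F, Lonigro D, Braak D, and Burgarth D 2025
Finite-dimensional approximations of generalized squeezing
(arXiv:2508.09041)
\item Cunden F D, Ligab\`o M, and Susca M C 2024 Truncated quantum
observables and their semiclassical limit (arXiv:2404.15863)
\item Deift P, Its A, and Krasovsky I 2011 Eigenvalues of Toeplitz
matrices in the bulk of the spectrum (arXiv:1110.4089)
\item Slepian D 1965 {\em J. Math. and Phys.\/} {\bf 44} 99
\item Its A R, Izergin A G, Korepin V E, and Slavnov N A 1990
{\em Int. J. Mod. Phys. B\/} {\bf 4} 1003
\item Borodin A 2000 {\em Int. Math. Res. Notices\/} {\bf 2000} 467
\item Deift P and Zhou X 1993 {\em Ann. Math.\/} {\bf 137} 295
\item David G 1984 {\em Ann. Sci. \'Ecole Norm. Sup.\/} {\bf 17} 157
\item Beckermann B and Townsend A 2017 {\em SIAM J. Matrix Anal.
Appl.\/} {\bf 38} 1227
\item Rosenblum M 1958 {\em Proc. Amer. Math. Soc.\/} {\bf 9} 581
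\end{enumerate}
\end{document}
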